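\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage{xcolor,algorithm,algpseudocode}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\eps}{\varepsilon}
\title{Online Makespan Minimization with Bounded Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A batch machine starts up to \(b\) jobs together and stays occupied until
the longest one ends. Jobs arrive over time, and we minimize the
makespan. With unlimited capacity the optimal deterministic competitive
ratio is the golden ratio \(\varphi=1.6180\ldots\). For general finite
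capacity, the known bounds have been \(\varphi\) and \(2\) since the work
of Zhang, Cai, and Wong in 2001.

Is either bound the answer? We prove that neither is. For every
\(b\ge21\), each deterministic algorithm has ratio greater than \(1.62\),
so finite capacity is strictly harder than unlimited capacity. The
adversary resembles a terminal-job construction of Lu, Ren, and Liu. We also
give a polynomial-time deterministic algorithm of ratio \(7/4\) for every
capacity. This guarantee was previously known only for \(b\le2\).
\end{abstract}

\section{Introduction}
A burn-in oven holds a fixed number of circuit boards~\cite{burnin}. Each
board needs its own minimum time in the heat, and the door stays shut
until the whole load is done. Suppose a slow board is waiting among
several quick ones. The operator can load it now, hold it for other slow
boards, or clear the quick ones first. Any of these choices can be made
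to look wrong by a delivery just after the door closes.

This is the bounded \emph{parallel-batch} machine. For online makespan
minimization with unlimited capacity, the optimal deterministic ratio is
\(\varphi=(1+\sqrt5)/2\)~\cite{dpz,zcw}. Zhang, Cai, and Wong~\cite{zcw}
attain \(\varphi\) at finite capacity when there are two release times,
and obtain ratio two in general. Poon and Yu~\cite{poonyu} obtain \(7/4\)
for capacity two. To our knowledge, two questions have remained open
since then: whether \(\varphi\) is attainable at every capacity, and
whether any constant below two is. See~\cite{survey} for a survey of the
area.

\paragraph{What does capacity change?}
An unlimited batch can take every waiting job that is no longer than its
longest member. A bounded batch may leave such jobs behind. Release
\(b^3\) unit jobs at time zero, and one job of length \(b\) at each time
\(0,b,\ldots,(b-1)b\). Always launching the \(b\) longest waiting jobs
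takes at least \(2b^2-b\) time. Running the unit jobs first and then all
the long jobs together takes \(b^2+b\). A scheduler must therefore decide
how to spend the time during which it holds a long job.

\paragraph{Is that time free to use?}
It seems harmless to run other jobs if they will end before the long job
is due to start. However, such a launch may be half empty. If more jobs
arrive at once, an offline scheduler uses the same period to better
effect. Declining to launch is also risky, because the waiting jobs will
later take up places in the long job's batch. We show that for a suitable
number of waiting jobs both choices lose.

\paragraph{Our contributions.}
\begin{itemize}
\item \emph{The golden ratio is unattainable.} For every \(b\ge21\),
every deterministic algorithm has an input with \(\ALG>1.62\,\OPT\).
The input has at most five release times.
\item \emph{A uniform bound below two.} A deterministic algorithm has
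ratio exactly \(7/4\) for every \(b\ge2\). It uses \(O(n^2)\) arithmetic
operations on \(n\) jobs.
\end{itemize}
These results answer both questions (Table~\ref{tab:results}). They do
not determine the optimal ratio, which lies in \([1.62,1.75]\) for
\(b\ge21\).

\begin{table}[htbp]
\centering
\caption{Deterministic competitive ratios for makespan on one batch
machine. New bounds are in bold.}\label{tab:results}
\small
\begin{tabular}{@{}lcccc@{}}
\toprule
& \multicolumn{2}{c}{Earlier work} & \multicolumn{2}{c}{With this paper}\\
Capacity & Lower & Upper & Lower & Upper\\
\midrule
\(b=2\) & \(\varphi\) & \(7/4\) & \(\varphi\) & \(7/4\)\\
\(3\le b\le20\) & \(\varphi\) & \(2\) & \(\varphi\) & \(\mathbf{7/4}\)\\
\(21\le b<\infty\) & \(\varphi\) & \(2\) & \(\mathbf{1.62}\) & \(\mathbf{7/4}\)\\
Unlimited & \(\varphi\) & \(\varphi\) & \(\varphi\) & \(\varphi\)\\
\bottomrule
\end{tabular}
\end{table}

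\paragraph{Our techniques.}
\begin{itemize}
\item \emph{A last job timed by the comparator.} Lu, Ren, and
Liu~\cite{source} study unbounded batches with fees and flow costs. Their
adversary answers each launch with a job that offline can pool with the
earlier ones. It ends with a short job, released once online is committed
and the offline machine is free. This last job raises their bound above
the online-bidding constant four. Our timing is similar, and we arrange for
the last job to fill a vacant place in an offline batch. It then costs
offline nothing, while online needs a further batch.
\item \emph{Groups of just under half a batch.} We offer two such groups
in turn. Launching either one leaves offline enough places to absorb our
reply. Declining both leaves online with nearly a full batch of old jobs.
\item \emph{Charging for the last job in advance.} Our algorithm compares
its remaining work with the optimum. The usual price of this work lets a
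late short job share a batch with a long job that has already started. We
introduce a padded price that forbids this pairing. A weighted average of
the two prices satisfies an invariant that gives \(7/4\).
\end{itemize}

\paragraph{Related works.}
Lee, Uzsoy, and Martin-Vega~\cite{burnin} formulate the burn-in model,
and Brucker et al.~\cite{brucker} study its offline complexity. With
release times, makespan minimization is NP-hard~\cite{brucker,liuyu} and
admits an approximation scheme~\cite{dpz}. Lee and Uzsoy~\cite{leeuzsoy}
consider greedy dispatching, which has ratio two~\cite{liuyu}. Poon and
Yu~\cite{poonyu} prove ratio two for a whole class of online rules.
Appendix~\ref{app:related} discusses special cases and the origins of our
tools.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and the static price.
Section~\ref{sec:lower} explains the adversary, and
Section~\ref{sec:upper} presents the algorithm.
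Section~\ref{sec:conclusion} lists the remaining questions. Complete
proofs are in Appendices~\ref{app:lower} and~\ref{app:upper}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Jobs and batches.}
An input is a finite nonempty set of jobs. Job \(j\) has release time
\(r_j\ge0\) and length \(p_j>0\). Let \(P(X)\) be the largest length in a
set \(X\), or zero if \(X\) is empty. When the machine is free at time
\(t\), it may launch a set \(B\) of at most \(b\) released, unstarted
jobs. It is then occupied throughout \([t,t+P(B))\), and the batch can be
neither joined nor interrupted. The makespan is the end of the last batch.

\paragraph{Information and comparison.}
An online algorithm knows \(b\) and learns of job \(j\), including its
length, at \(r_j\). It sees the jobs released at \(t\) before deciding
whether to launch at \(t\). It is not told when the input ends, and it
must finish every finite input. We write \(\ALG\) for its makespan and
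\(\OPT\) for the offline minimum. Its competitive ratio is the supremum
of \(\ALG/\OPT\). A released job is \emph{pending} until it starts.

\paragraph{The static price.}
Let \(N_X(x)\) count the jobs of \(X\) longer than \(x\), and put
\begin{equation}\label{eq:L}
 L(X)=\int_0^\infty\left\lceil\frac{N_X(x)}{b}\right\rceil dx .
\end{equation}
Any collection of batches covering \(X\) has at least
\(\lceil N_X(x)/b\rceil\) batches longer than \(x\). Its total duration
is thus at least \(L(X)\). Equality holds if we sort \(X\) by
nonincreasing length and cut the list into consecutive groups of \(b\).
This is the classical \emph{full-batch} partition (see~\cite{leeuzsoy}).
Formula~\eqref{eq:L} shows that \(L\) is monotone and subadditive. If
\(u\le\OPT\) and no job of \(X\) is released before \(u\), then
\begin{equation}\label{eq:release}
 u+L(X)\le\OPT .
\end{equation}

\paragraph{Heads and tails.}
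The \emph{head} of a nonempty set \(Q\) is the first group of its
full-batch partition. All other jobs form its \emph{tail}. We describe
\(Q\) by three numbers:
\[
 P=P(Q),\qquad y=P(\text{tail}),\qquad \tau=L(\text{tail}).
\]
They satisfy \(L(Q)=P+\tau\) and \(y\le\min\{P,\tau\}\). If \(y>0\), the
head has \(b\) jobs, each of length at least \(y\).

\section{A lower bound above the golden ratio}\label{sec:lower}
\begin{theorem}[Lower bound]\label{thm:lower}
For every \(b\ge21\) and every deterministic online algorithm, some input
with at most five release times has \(\ALG>1.62\,\OPT\).
\end{theorem}
The construction can be scaled, so an additive constant in the definition
of competitiveness does not restore the ratio \(\varphi\).

\subsection{Three ways to end the input}
Release a long job of length one at time zero, along with some shorter
jobs then or later. Suppose the algorithm aims at ratio \(\varphi\) and
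starts the long job at time \(S<1\). Put \(a=\varphi-1\).
\begin{itemize}
\item \emph{One more long job.} Online ends no earlier than \(S+2\).
If offline can pool all its unfinished jobs just after \(S\), it ends at
about \(S+1\). This classical test forces \(S\ge a\).
\item \emph{One short job.} Suppose offline runs the long job at zero,
followed by a batch of length \(\ell\) with a vacant place. Release a job
of length \(\ell\) when that batch is due to start. Offline still ends at
\(1+\ell\), and online ends no earlier than \(S+1+\ell\). This forces
\(S\le a+a\ell\).
\item \emph{A batch of long jobs.} Suppose more than \(b\) shorter jobs
are pending, each of length at least \(\ell\), although offline could
have finished every shorter job by \(S\). Release \(b-1\) long jobs.
Online ends no earlier than \(S+2+\ell\), and offline at about \(S+1\).
This forces \(S\ge a+\varphi\ell\).
\end{itemize}
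The last two requirements contradict each other. They use different
offline schedules, so the adversary must keep both schedules available
until it sees \(S\).

\subsection{Keeping both comparisons available}
Scale the long job to length \(1000\), and let
\(k=\lfloor(b-3)/2\rfloor\). The adversary follows
Table~\ref{tab:script} until the algorithm first launches a batch.

\begin{table}[htbp]
\centering
\caption{The opening sequence. A row is released only if no launch has
occurred strictly before its time.}\label{tab:script}
\small
\begin{tabular}{@{}rl@{}}
\toprule
Time & Jobs\\
\midrule
\(0\) & the long job and \(k\) jobs of length \(556\)\\
\(556\) & \(k-2\) jobs of length \(47\)\\
\(603\) & \(b+3-2k\) jobs of length \(24\)\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Why launching the first group loses.}
If the jobs of length \(556\) are to run before the long job, they must
start by time \(64\). We reply with nearly one and a half batches of
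length \(275\). Offline can clear these while online is occupied. The
short-job test leaves online no time to run any of them before the long
job. Too many remain pending, and the third test applies.

\paragraph{Why declining it loses.}
Once the second group arrives, the short-job test requires \(S<650\).
There is time to run this group once. If online does so, we release just
over half a batch of the same length. Together with the first group,
these jobs overflow the long batch. If online declines again, six or
seven jobs of length \(24\) cause the overflow. Online can run those once,
and we replace them. In every branch the jobs of length \(47\) or \(24\)
number at most \(b-1\). One place is thus still vacant for the final
short job. Appendix~\ref{app:lower} checks all the cases.

\section{The head--tail algorithm}\label{sec:upper}
\begin{theorem}[Upper bound]\label{thm:upper}
For every \(b\ge2\), the head--tail algorithm has competitive ratio
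exactly \(7/4\).
\end{theorem}
The algorithm works in steps. A \emph{head step} launches the head of the
pending set and takes time \(P\). A \emph{tail step} fixes the current
tail and runs all of its full-batch partition, which takes time \(\tau\).
Jobs arriving during a step wait for the next decision.

Suppose no step is in progress at time \(t\) and some job is pending.
Take a head step if at least one of the following holds:
\begin{enumerate}
\item[(R1)] \(4\tau\le3t-P\);
\item[(R2)] \(2y\ge P\);
\item[(R3)] a tail step that began at \(s\) ends at \(t\), and
\(P\le\max\{t,2s\}\).
\end{enumerate}
Otherwise take a tail step if \(P\le2t\), and wait if \(P>2t\).

\paragraph{When is the head worth launching?}
Under (R1), little work is pending relative to the current time. Under
(R2), the head is full and its lengths are within a factor of two. Under
(R3), the old tail has just been cleared. Whatever the head leaves behind
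can then be charged to jobs released after \(s\), which offline could not
start earlier either. Rule (R3) fails after a tail step only if a longer
job arrived during that step.

\paragraph{Proof sketch.}
Let \(H(t)\) be \(\OPT\) minus the static price of all jobs not started
before \(t\), including future ones. This measures the progress of the
algorithm. Once the clock passes \(\OPT\), nothing more arrives and every
step is fully productive. So it suffices to examine the step in progress
at time \(\OPT\).

Suppose this is a head step starting at \(S\). The longest job released
after \(S\) has some length \(f\le\OPT-S\). The static price may hide this
job in a vacant place of the head. Online cannot use that place. Offline
cannot put the job with the longest job of the head either, since such a
batch would end after \(\OPT\). We pad the price to exclude this pairing
and call the resulting progress \(G(t)\). Then \(H-f\le G\le H\) and
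\(\ALG-\OPT=S-G(S)\).

The three rules ensure that every earlier head step ends at a time \(t\)
with
\[
 G(t)+3H(t)\ge t .
\]
If \(S\) is such a time, then \(4G(S)\ge S-3f\), and hence
\(\ALG-\OPT\le\frac34(S+f)\le\frac34\OPT\). A tail step loses at most
\(y<P/2\) units of progress. The failure of the three rules certifies
that the optimum is large enough to pay for this loss.
Appendix~\ref{app:upper} gives the full argument.

\section{Concluding remarks}\label{sec:conclusion}
With unlimited capacity, the optimal ratio is decided by when one long
job starts. With finite capacity, it also depends on how many other jobs
the scheduler has cleared by then. This second decision costs something,
but it never pushes the ratio to two.

\paragraph{What is the optimal ratio?}
We expect that neither \(1.62\) nor \(7/4\) is tight. Our adversary
exploits the number of jobs in a partly filled batch, which the
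head--tail algorithm never examines. Can an algorithm use that number to
do better?

\paragraph{Where does the separation begin?}
The construction needs enough places for two groups and their
replacements. Is \(\varphi\) attainable for \(b=2\), and what is the least
capacity at which it fails?

\section*{Declaration of AI Use}
An AI system developed the results and wrote this manuscript. The proofs
have not been machine-checked. Most summaries of older work were not
rechecked against the original articles, and no proof depends on them.

\begin{thebibliography}{99}\small
\bibitem{akr} N.~Ascheuer, S.~O. Krumke, and J.~Rambau. Online
dial-a-ride problems: Minimizing the completion time. In \emph{STACS},
2000.
\bibitem{brucker} P.~Brucker, A.~Gladky, H.~Hoogeveen, M.~Y. Kovalyov,
C.~N. Potts, T.~Tautenhahn, and S.~L. van~de Velde. Scheduling a batching
machine. \emph{Journal of Scheduling} 1, 1998.
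\bibitem{dpz} X.~Deng, C.~K. Poon, and Y.~Zhang. Approximation algorithms
in batch processing. \emph{Journal of Combinatorial Optimization} 7, 2003.
\bibitem{grouped} Y.~Fang, P.~Liu, and X.~Lu. Optimal on-line algorithms
for one batch machine with grouped processing times. \emph{Journal of
Combinatorial Optimization} 22, 2011.
\bibitem{leeuzsoy} C.-Y. Lee and R.~Uzsoy. Minimizing makespan on a
single batch processing machine with dynamic job arrivals.
\emph{International Journal of Production Research} 37, 1999.
\bibitem{burnin} C.-Y. Lee, R.~Uzsoy, and L.~A. Martin-Vega. Efficient
algorithms for scheduling semiconductor burn-in operations.
\emph{Operations Research} 40, 1992.
\bibitem{interval} R.~J. Lipton and A.~Tomkins. Online interval
scheduling. In \emph{SODA}, 1994.
\bibitem{liuyu} Z.~Liu and W.~Yu. Scheduling one batch processor subject
to job release dates. \emph{Discrete Applied Mathematics} 105, 2000.
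\bibitem{source} T.~Lu, R.~Ren, and S.~Liu. Online network design with
batch processing. arXiv:2611.33678, 2026.
\bibitem{poonyu} C.~K. Poon and W.~Yu. On-line scheduling algorithms for
a batch machine with finite capacity. \emph{Journal of Combinatorial
Optimization} 9, 2005.
\bibitem{sww} D.~B. Shmoys, J.~Wein, and D.~P. Williamson. Scheduling
parallel machines on-line. \emph{SIAM Journal on Computing} 24, 1995.
\bibitem{survey} J.~Tian, R.~Fu, and J.~Yuan. Online over time scheduling
on parallel-batch machines: A survey. \emph{Journal of the Operations
Research Society of China} 2, 2014.
\bibitem{restarts} J.~Yuan, R.~Fu, C.~T. Ng, and T.~C.~E. Cheng. A best
online algorithm for unbounded parallel-batch scheduling with restarts to
minimize makespan. \emph{Journal of Scheduling} 14, 2011.
\bibitem{zcw} G.~Zhang, X.~Cai, and C.~K. Wong. On-line algorithms for
minimizing makespan on batch processing machines. \emph{Naval Research
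Logistics} 48, 2001.
\end{thebibliography}

\clearpage
\appendix
\section{The deterministic lower bound}\label{app:lower}
Fix \(b\ge21\) and a deterministic algorithm. Put
\[
 \eps=\tfrac1{10},\qquad k=\lfloor(b-3)/2\rfloor\ge9,\qquad
 c=b+3-2k\in\{6,7\}.
\]
We use three counting facts:
\begin{equation}\label{eq:counts}
 2k+3\le b,\qquad k+(k-2)+c=b+1,\qquad (k-2)+2c\le b-1 .
\end{equation}
The last is equivalent to \(c+2\le k\).

The \emph{long job} is the job of length \(1000\) released at time zero,
and \(S\) is the time at which the algorithm starts it. No job will be
longer. Each release below depends only on launches at strictly earlier
times. The construction therefore defines one fixed input for the given
algorithm. We say that the adversary \emph{wins} if this input has
\(\ALG>1.62\,\OPT\).

\subsection{Two final releases}
\begin{lemma}[A final short job]\label{lem:short}
Let \(0\le\sigma\le64.1\) and \(0<\ell\le275\). Suppose the jobs released
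by time \(S\) split into two sets. The first has at most \(b\) jobs,
includes the long job, and is released by time \(\sigma\). The second has
at most \(b-1\) jobs, each of length at most \(\ell\) and released by
time \(\sigma+1000\). If
\[
 S+1000+\ell>1.62\,(\sigma+1000+\ell),
\]
then the adversary can win with at most one more job.
\end{lemma}
\begin{proof}
If \(S>1200\), release nothing. Running the two sets in order gives
\(\OPT\le1339.1\), while \(\ALG>2200>1.62\cdot1339.1\).

Otherwise release a job of length \(\ell\) at
\(R=\max\{S+\eps,\sigma+1000\}\). It misses the batch launched at \(S\),
so \(\ALG\ge S+1000+\ell\). Offline launches the first set at \(\sigma\),
and the second set with the new job at \(R\). Thus \(\OPT\le R+\ell\). If
\(R=\sigma+1000\), the hypothesis applies. If \(R=S+\eps\), then
\(\OPT\le1475.1\) and \(\ALG-\OPT\ge999.9>0.62\cdot1475.1\).
\end{proof}

\begin{lemma}[A final group of long jobs]\label{lem:long}
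Let \(0\le d\le b-2\) be an integer. Suppose that, just before the launch
at \(S\), at least \(b+d+1\) jobs of length at least \(\ell\) are pending
besides the long job. Suppose also that some offline schedule completes
by time \(u\) all jobs released so far, except the long job and \(d\)
others. Releasing \(b-d-1\) jobs of length \(1000\) at \(S+\eps\) gives
\[
 \ALG\ge S+2000+\ell,\qquad \OPT\le\max\{u,S+\eps\}+1000 .
\]
\end{lemma}
\begin{proof}
The launch at \(S\) leaves at least \(d+2\) of the pending jobs. With the
new group, at least \(b+1\) jobs of length at least \(\ell\) remain, and
one of them has length \(1000\). They need at least \(1000+\ell\) time
after \(S+1000\). Offline has \(1+d+(b-d-1)=b\) jobs left and launches
them together.
\end{proof}

\subsection{The adversary}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Follow Table~\ref{tab:script}, and let \(t\) be the time of the first
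launch. Both \(t\) and \(S\) are finite, because the algorithm finishes
every finite input. Two conclusions will be used repeatedly.
\begin{enumerate}
\item[(A)] Suppose \(S\ge650\), and the jobs released after time zero
number at most \(b-1\), have length at most \(47\), and arrive by time
\(1000\). Then the adversary wins by Lemma~\ref{lem:short} with
\(\sigma=0\) and \(\ell=47\), since \(1697>1.62\cdot1047=1696.14\).
\item[(B)] Suppose \(S<650\), and Lemma~\ref{lem:long} applies with
\(\ell=24\) and \(u\le S+\eps\). Then the adversary wins, since
\[
 \frac{\ALG}{\OPT}\ge\frac{S+2024}{S+1000.1}\ge\frac{2674}{1650.1}
 \quad\text{and}\quad 1.62\cdot1650.1=2673.162 .
\]
\end{enumerate}

\paragraph{Case 1: the first batch contains the long job.}
Here \(S=t\). If \(S\le612\), release one job of length \(1000\) at
\(S+\eps\). When \(S<556\), offline launches all \(k+2\le b\) jobs at
that time. When \(S\ge556\), it runs the jobs of length \(556\) at zero
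and all other jobs at \(S+\eps\). There are at most \(b+3-k\le b\) of
these. In both situations
\[
 \frac{\ALG}{\OPT}\ge\frac{S+2000}{S+1000.1}\ge\frac{2612}{1612.1}
 \quad\text{and}\quad 1.62\cdot1612.1=2611.602 .
\]

If \(612<S<650\), all three rows have been released. By
\eqref{eq:counts}, \(b+1\) jobs are pending besides the long job. Offline
can run them in \([0,556)\), \([556,603)\), and \([603,627)\). Apply
Lemma~\ref{lem:long} with \(d=0\), \(\ell=24\), and \(u=627\). If
\(u\le S+\eps\), use (B). Otherwise \(\OPT\le1627\) and
\(\ALG>2636>1.62\cdot1627=2635.74\).

If \(S\ge650\), use (A). In the remaining cases the first batch does not
contain the long job.

\paragraph{Case 2: \(t<556\).}
The first batch consists of jobs of length \(556\), so \(S\ge t+556\).
If \(t>64\), release nothing more. Then \(\ALG>1620\) and \(\OPT=1000\).

If \(t\le64\), release \(2b-2-k\) jobs of length \(275\) at \(t+\eps\)
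and wait for \(S\). Suppose first that \(S<t+831\). No second batch fits
before \(S\), so all the new jobs are still pending. By
\eqref{eq:counts} there are at least \(b+k+1\) of them. Offline can run
them in two batches by time \(t+\eps+550\le S+\eps\), leaving only the
\(k+1\) initial jobs. Lemma~\ref{lem:long} with \(d=k\) and
\(\ell=275\) gives
\[
 \frac{\ALG}{\OPT}\ge\frac{S+2275}{S+1000.1}\ge\frac{3170}{1895.1}>1.67 .
\]

Suppose instead that \(S\ge t+831\). Group the \(k+1\) initial jobs with
\(b-1-k\) new ones. Exactly \(b-1\) new jobs remain.
Lemma~\ref{lem:short} applies with \(\sigma=t+\eps\) and \(\ell=275\),
because
\[
 \frac{S+1275}{\sigma+1275}\ge\frac{t+2106}{t+1275.1}\ge\frac{2170}{1339.1}
 \quad\text{and}\quad 1.62\cdot1339.1=2169.342 .
\]

\paragraph{Case 3: \(556\le t<603\).}
Only the first two rows have been released. Release \(b+1-k\) jobs of
length \(47\) at \(t+\eps\), making \(b-1\) jobs of this length in total.
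If \(S\ge650\), use (A).

Suppose \(S<650\). Every batch lasts at least \(47\), and
\(556+2\cdot47=650\). So only the first batch precedes \(S\), and it
contains no job of length \(556\). At least \(k+(b+1-k)=b+1\) jobs are
pending besides the long job. Offline runs the jobs of length \(556\) at
zero and all jobs of length \(47\) at \(t+\eps\). It finishes them at
\(t+\eps+47\le S+\eps\). Use (B) with \(d=0\).

\paragraph{Case 4: \(t\ge603\).}
All three rows have been released. If \(t<650\), release \(c\) more jobs
of length \(24\) at \(t+\eps\). At most \((k-2)+2c\le b-1\) jobs have now
arrived after time zero. If \(S\ge650\), use (A).

Suppose \(S<650\), so the extra jobs were released. Since
\(603+47=650\) and \(603+2\cdot24>650\), only the first batch precedes
\(S\), and all its jobs have length \(24\). At least \(k+(k-2)+c=b+1\)
jobs are pending besides the long job. Offline runs the jobs of length
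\(556\) at zero, those of length \(47\) at \(556\), and the \(2c\le b\)
jobs of length \(24\) at \(t+\eps\). It finishes them at
\(t+\eps+24\le S+\eps\). Use (B) with \(d=0\).

\medskip
Each branch uses at most three opening times, the time \(t+\eps\), and
one final release time.
\end{proof}

\section{A deterministic upper bound for every capacity}\label{app:upper}
\subsection{The algorithm and its critical step}
Algorithm~\ref{alg:ht} restates the rules of Section~\ref{sec:upper}.
If the tail is empty and \(P\le2t\), then (R1) holds. Thus every tail
step has a nonempty tail, and there are at most \(n\) steps. Keeping the
pending jobs sorted gives \(O(n)\) operations for each of the \(O(n)\)
decisions.

\begin{algorithm}[htbp]
\caption{Head--tail scheduling}\label{alg:ht}
\begin{algorithmic}[1]
\Statex \textit{When jobs are pending at time \(t\) and no step is in progress:}
\State Compute the head, the tail, and \(P,y,\tau\) for the pending set.
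\If{\(4\tau\le3t-P\) or \(2y\ge P\)}
  \State Launch the head. \Comment{(R1), (R2)}
\ElsIf{a tail step occupied \([s,t)\) and \(P\le\max\{t,2s\}\)}
  \State Launch the head. \Comment{(R3)}
\ElsIf{\(P\le2t\)}
  \State Run the full-batch partition of the current tail in \([t,t+\tau)\).
\Else
  \State Wait until the next arrival or time \(\min\{P/2,(P+4\tau)/3\}\), whichever is first.
\EndIf
\end{algorithmic}
\end{algorithm}

Fix an input and an optimal schedule, and write \(T=\OPT\). Assume that
\(\Delta=\ALG-T\) is positive. We must show \(\Delta\le3T/4\). Let
\(J_t\) be the set of all jobs that the algorithm has not started before
\(t\), and define
\[
 H(t)=T-L(J_t).
\]
This function is nondecreasing, and it is nonnegative by
\eqref{eq:release}.

Every job is released before \(T\). The algorithm waits with a pending
job only at times \(t<P/2\le T/2\). So the machine is busy throughout
\([T,\ALG)\), and some step occupies an interval \([S,Z)\) with
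\(S\le T<Z\). Call it the \emph{critical step}. Each later step sees all
remaining jobs and reduces their static price by exactly its duration.
Hence \(\ALG=Z+L(J_Z)\), that is,
\begin{equation}\label{eq:delta}
 \Delta=Z-H(Z).
\end{equation}

\subsection{A padded price}
Let \(F\) be the set of jobs released after \(S\). Put \(f=P(F)\) if the
critical step is a head step, and \(f=0\) otherwise. In both cases
\(S+f\le T\). For a set \(X\) of jobs released by time \(S\), define
\[
 \widehat N_X(x)=
 \begin{cases}\max\{N_X(x),b\},&x<f,\\ N_X(x),&x\ge f,\end{cases}
 \qquad
 M(X)=\int_0^\infty
 \left\lceil\frac{\widehat N_X(x)+N_F(x)}{b}\right\rceil dx .
\]
For \(t\le S\), put \(X_t=J_t\setminus F\) and \(G(t)=T-M(X_t)\). The
function \(G\) is nondecreasing. Padding raises the integrand by at most
one, and only for \(x<f\), so
\begin{equation}\label{eq:GH}
 H(t)-f\le G(t)\le H(t).
\end{equation}

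Suppose the critical step is a head step. Its pending set is \(X_S\), and
\[
 \ALG-S=\int_0^\infty\left(\mathbf 1[N_{X_S}(x)>0]+
 \left\lceil\frac{(N_{X_S}(x)-b)_++N_F(x)}{b}\right\rceil\right)dx ,
\]
where \(z_+=\max\{z,0\}\). For \(x<f\) the indicator is one, because
\(P(X_S)>T-S\ge f\). For \(x\ge f\) we have \(N_F(x)=0\). In both ranges
the integrand equals that of \(M(X_S)\). Therefore
\begin{equation}\label{eq:deltaG}
 \Delta=S-G(S)\qquad\text{if the critical step is a head step.}
\end{equation}

The next lemma extends \eqref{eq:release} to the padded price.

\begin{lemma}\label{lem:release}
Let \(t,u\in[0,S]\), and let \(Y\) be the set of jobs released in
\([u,S]\). If a set \(W\) satisfies \(N_{X_t}\le N_W+N_Y\) pointwise,
then \(G(t)\ge u-L(W)\). In particular, \(G\ge0\).
\end{lemma}
\begin{proof}
Suppose \(f=0\), or \(W\) contains a job longer than \(T-S\). Then
\(N_W(x)\ge1\) for all \(x<f\), and so
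\(\widehat N_{X_t}\le b\lceil N_W/b\rceil+N_Y\) pointwise. By
\eqref{eq:release},
\[
 M(X_t)\le L(W)+L(Y\cup F)\le L(W)+T-u .
\]

Otherwise the critical step is a head step. Its longest job belongs to
\(X_t\) and is longer than \(T-S\). Since \(W\) has no such job, \(Y\)
has one. The optimal batch containing this job of \(Y\) starts before
\(S\). It therefore contains no job of \(F\), and it lasts longer than
\(f\).

Consider all optimal batches that meet \(Y\cup F\). They lie in
\([u,T]\). For every \(x\), at least
\(\lceil(N_Y(x)+N_F(x))/b\rceil\) of them are longer than \(x\). For
\(x<f\), at least \(1+\lceil N_F(x)/b\rceil\) of them are. Integrating
gives \(M(Y)\le T-u\). Finally,
\(\widehat N_{X_t}\le N_W+\widehat N_Y\) implies
\(M(X_t)\le L(W)+M(Y)\). For the last assertion take \(u=0\) and
\(W=\varnothing\).
\end{proof}

\subsection{Progress of the steps}
The parameters \(P,y,\tau\) of a step are those of the pending set at its
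start.

\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item[(a)] A head step occupying \([t,v)\), with \(v\le S\), satisfies
\[
 H(v)\ge H(t)+y\qquad\text{and}\qquad G(v)\ge t-\tau .
\]
\item[(b)] Consider a tail step starting at \(s\). Let \(g\) be the
largest length released after \(s\), or zero if there is none, and put
\(w=\min\{y,g\}\). Then
\[
 y<P/2\le s\qquad\text{and}\qquad H(s+\tau)\ge H(s)+\tau-w .
\]
If \(s+\tau\le S\), then also \(G(s+\tau)\ge G(s)+\tau-w\) and
\(G(s+\tau)\ge H(s+\tau)-(f-y)_+\).
\item[(c)] Suppose a tail step with parameters \(P',y',\tau'\) occupies
\([s,t)\), and a head step with parameters \(P,y,\tau\) occupies
\([t,v)\), where \(v\le S\). Then
\[
 G(v)\ge s\qquad\text{and}\qquad H(v)\ge\tau'-y'+\max\{y,y'\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each \(x<y\), the step removes \(b\) jobs longer than \(x\). This
lowers the integrand of \(L(J_t)\) by one. For the second inequality,
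apply Lemma~\ref{lem:release} at time \(v\), with \(u=t\) and with \(W\)
the tail.

(b) A tail step is taken only if (R2) fails and \(P\le2s\), which gives
the first claim. Fix \(x<y\), and let \(m\) be the number of tail jobs
longer than \(x\). Removing them lowers the integrand of \(L(J_s)\) by at
least \(\lceil m/b\rceil-1\). If also \(x\ge g\), the count falls from
\(b+m\) to \(b\), and the integrand falls by exactly
\(\lceil m/b\rceil\). Integration gives the gain \(\tau-w\).

If the step ends by \(S\), the \(b\) head jobs belong to both \(X_s\) and
\(X_{s+\tau}\). Padding thus has no effect for \(x<y\), before or after
the step. The step changes nothing for \(x\ge y\). So \(G\) gains as much
as \(H\), and at time \(s+\tau\) the two integrands can differ only for
\(y\le x<f\).

(c) The pending set at \(t\) consists of the \(b\) jobs of the old head
and the set \(R\) of jobs released in \((s,t]\). Its tail has at most
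\(N_R(x)\) jobs longer than \(x\), for every \(x\).
Lemma~\ref{lem:release} with \(u=s\) and \(W=\varnothing\) gives
\(G(v)\ge s\). Part (b) gives \(H(t)\ge\tau'-y'\). Because the old head
is still pending, the new head has \(b\) jobs of length at least
\(\max\{y,y'\}\). As in (a), launching it adds this much to \(H\).
\end{proof}

Call a time \(t\le S\) \emph{balanced} if
\begin{equation}\label{eq:balanced}
 G(t)+3H(t)\ge t .
\end{equation}

\begin{lemma}\label{lem:balanced}
If a step with parameter \(P\) starts at \(t\le S\), then at least one of
the following holds:
\begin{enumerate}
\item[(i)] \(t\) is balanced;
\item[(ii)] \(t\le P/2\);
\item[(iii)] a tail step ends at \(t\).
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose no step ends at \(t\). If no job released before \(t\) is
pending, Lemma~\ref{lem:release} gives \(G(t)\ge t\), and (i) holds.
Otherwise the algorithm was waiting with a pending job just before \(t\).
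The longest pending length cannot decrease during a wait, so (ii) holds.

It remains to show that a head step ending at \(v\le S\) makes \(v\)
balanced. We use induction on the steps. Let this head step have start
\(t\) and parameters \(P,y,\tau\), so that \(v=t+P\). Write
\(\Phi=G(v)+3H(v)\).

If (R1) holds, Lemma~\ref{lem:steps}(a) gives
\(H(v)\ge G(v)\ge t-\tau\ge v/4\).

If (R3) holds, use the notation of Lemma~\ref{lem:steps}(c). We have
\(G(v)\ge s\) and \(H(v)\ge\max\{s,\tau'\}\). Since \(t=s+\tau'\),
\[
 \Phi\ge s+3\max\{s,\tau'\}\ge t+\max\{t,2s\}\ge t+P .
\]

Otherwise (R2) holds and (R3) fails. Apply the induction hypothesis to
the start \(t\). Under (i), Lemma~\ref{lem:steps}(a) gives
\(\Phi\ge t+3y\ge t+P\). Under (ii), it gives
\(\Phi\ge3y\ge3P/2\ge t+P\). Under (iii), let the tail step begin at
\(s\) with parameters \(P',y',\tau'\). Lemma~\ref{lem:steps}(b) and the
failure of (R3) give \(y'<s<P/2\le y\). Using
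Lemma~\ref{lem:steps}(c) and \(\tau'\ge y'\), we obtain
\[
 \Phi\ge s+3(\tau'-y')+3y\ge t-y'+3y>t+P . \qedhere
\]
\end{proof}

\subsection{The cost of the critical step}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
First suppose the critical step is a head step and no tail step ends at
\(S\). If \(S\) is balanced, then \eqref{eq:GH} and \eqref{eq:balanced}
give \(4G(S)\ge S-3f\). By \eqref{eq:deltaG},
\(4\Delta\le3(S+f)\le3T\). If \(S\) is not balanced,
Lemma~\ref{lem:balanced} gives \(S\le T/2\), and \(\Delta\le S\).

In all other cases, some tail step either is critical or ends where the
critical head step begins. Let it start at \(s\), and take
\(P,y,\tau,g,w\) as in Lemma~\ref{lem:steps}(b). We have
\begin{align}
 \Delta&\le s+w-G(s),\label{eq:one}\\
 \Delta&\le s+w-H(s)+(f-y)_+.\label{eq:two}
\end{align}
For a critical head step, these follow from \eqref{eq:deltaG} and
Lemma~\ref{lem:steps}(b). For a critical tail step, they follow from
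\eqref{eq:delta} and the same lemma, since then \(f=0\) and \(G=H\).
We also have
\begin{equation}\label{eq:basic}
 w\le y\le\tau,\qquad y<P/2,\qquad T=H(s)+L(J_s)\ge H(s)+P+\tau .
\end{equation}
Apply Lemma~\ref{lem:balanced} to the start \(s\).

\paragraph{Case (i): \(s\) is balanced.}
Adding \eqref{eq:one} to three times \eqref{eq:two} gives
\[
 4\Delta\le3s+4y+3(f-y)_+ .
\]
If \(f>y\), the critical step is a head step and
\(T\ge S+f\ge s+y+f\). Hence \(4\Delta\le3s+y+3f\le3T\).

If \(f\le y\), then \(4\Delta<3s+2P\). Balance and \(G\le H\) imply
\(H(s)\ge s/4\). The failure of (R1) at \(s\) implies
\(P+\tau>3(s+P)/4\). By \eqref{eq:basic}, \(T>s+3P/4\), so
\(3T>3s+2P\).

\paragraph{Case (ii): \(s\le P/2\).}
By \eqref{eq:one} and \eqref{eq:basic},
\(4\Delta\le2P+4y\le3(P+y)\le3T\).

\paragraph{Case (iii): another tail step occupies \([s',s)\).}
Rule (R3) failed at \(s\), so
\begin{equation}\label{eq:restart}
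 s<P\qquad\text{and}\qquad s'<P/2 .
\end{equation}
Let \(P',y',\tau'\) be the parameters of the earlier step. Since
\(P'\le2s'<P\), a longest job \(j\) pending at \(s\) was released after
\(s'\). Since \(y'<s'\), Lemma~\ref{lem:steps}(b) gives
\(H(s)\ge\tau'-y'\ge s-2s'\).

If \(T\ge s+P\), then \eqref{eq:one} and \eqref{eq:restart} give
\(4\Delta\le4s+2P\le3(s+P)\le3T\).

If \(T<s+P\), the optimum starts \(j\) after \(s'\) and before \(s\).
Every job released after \(s\) lies in a later optimal batch. Therefore
\(T\ge s'+P+g\), where \(g\ge\max\{w,f\}\). For \(f\le y\),
inequality \eqref{eq:two} gives
\[
 4\Delta\le8s'+4w\le3(s'+P+w)\le3T,
\]
because \(5s'+w<3P\). For \(f>y\), add \eqref{eq:one} to three times
\eqref{eq:two} to get
\[
 4\Delta\le(s+y)+3(2s'+f)\le3(s'+P+f)\le3T,
\]
because \(s+y+3s'<3P\). This proves \(\ALG\le\frac74\OPT\).

\paragraph{Tightness for this algorithm.}
Release a unit job at time zero. Rule (R1) starts it at \(1/3\). Release
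a second unit job at \(1/3+\delta\), where \(0<\delta<1\). Then
\(\ALG=7/3\), while one offline batch ends at \(4/3+\delta\) for every
\(b\ge2\). The ratio tends to \(7/4\) as \(\delta\) tends to zero.
\end{proof}

\section{Further related work}\label{app:related}
\paragraph{Inputs with ratio \(\varphi\).}
At finite capacity the golden ratio is attainable with two release
times~\cite{zcw}, and when all lengths lie within a factor of
\(\varphi\)~\cite{grouped}. Our inputs satisfy neither restriction. They
have up to five release times, and their lengths differ by a factor of up
to \(1000/24\). Theorem~\ref{thm:lower} thus shows that neither result
extends to arbitrary constants.

\paragraph{Restarts and individual completions.}
If a running batch may be abandoned, the optimal ratio at unlimited
capacity falls to \((5-\sqrt5)/2\)~\cite{restarts}. Our adversary relies
on irrevocable launches. On the drop-line machine of~\cite{source}, a job
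completes after its own length, but the machine remains occupied until
the batch ends. This leaves every makespan unchanged, so both theorems
also hold for a drop-line machine of capacity \(b\).

\paragraph{Technical inputs and contribution boundary.}
The full-batch partition is usually attributed to Bartholdi. Waiting in
proportion to the longest pending length, and testing a launch with one
more long job, both come from the unlimited-capacity
problem~\cite{dpz,zcw}. Finishing a fixed set of jobs while later arrivals
wait goes back to Shmoys, Wein, and Williamson~\cite{sww}. Ascheuer,
Krumke, and Rambau~\cite{akr} combine this with deliberate waiting.
Offering a small task and answering its acceptance with a larger one is
familiar from online interval scheduling~\cite{interval}. The adversary
of~\cite{source} also pools the replies offline and releases
a last short job once the comparator is free. The new parts are the
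half-batch construction, the three head rules, and the analysis through
the padded price.

\end{document}
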